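\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\gNW}{\mathit{NW}}
\newcommand{\gNE}{\mathit{NE}}
\newcommand{\gSW}{\mathit{SW}}
\newcommand{\gSE}{\mathit{SE}}

\title{Approximating Shortest Flip Sequences on Planar Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two triangulations of a set of $n$ points in the plane, the flip distance problem asks for a shortest sequence of edge flips that turns one into the other.
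The problem is known to be APX-hard and to admit an $O(n)$-approximation, and it has been open whether a constant ratio can be achieved.
We show that the linear ratio is essentially the best possible.
For every $\varepsilon>0$, it is $\NP$-hard to distinguish pairs of triangulations at distance at most $80n$ from pairs at distance at least $n^{2-\varepsilon}$.
Hence no polynomial-time algorithm has ratio $n^{1-\varepsilon}$ unless $\classP=\NP$.
Under the exponential time hypothesis, none has ratio $n/\log^5 n$.
These results hold for point sets in general position, and also for polygons with holes.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}~\cite{Ito}, the feasible solutions of a problem form the vertices of a graph, and two solutions are joined when a prescribed local change turns one into the other.
When this graph is always connected, the main algorithmic task is to find short paths in it.

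One of the oldest examples is the \emph{flip graph} of a set $P$ of $n$ points in the plane; see~\cite{BH} for a survey.
Its vertices are the triangulations of $P$.
A \emph{flip} takes two adjacent triangles that form a convex quadrilateral and exchanges the diagonal.
Lawson~\cite{Lawson} showed that $O(n^2)$ flips suffice to pass between any two triangulations, and Hurtado, Noy, and Urrutia~\cite{HNU} showed that $\Omega(n^2)$ flips are sometimes necessary.
The least number of flips between $T$ and $T'$ is their \emph{flip distance} $\dist(T,T')$.
It satisfies the following bound.

\begin{theorem}[Hanke, Ottmann, and Schuierer~\cite{HOS}]\label{thm:HOS}
The flip distance of two triangulations $T$ and $T'$ of a point set is at most the number of crossings between edges of $T$ and edges of $T'$.
\end{theorem}

The proof is constructive and gives an $O(n)$-approximation algorithm (see Observation~\ref{obs:trivial}).
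To our knowledge, no asymptotically better ratio is known for general point sets, while the strongest hardness result excludes only a small constant ratio~\cite{Pilz}.
In this paper, we close this gap up to a factor of $n^{\varepsilon}$.

\subsection{Related Work}

\subsubsection*{Complexity of the Flip Distance.}
Lubiw and Pathak~\cite{LP} proved that computing the flip distance is $\NP$-hard for point sets and for polygons with holes.
Independently, Pilz~\cite{Pilz} proved that it is APX-hard for point sets.
Both reductions start from \prb{Vertex Cover}, which has a $2$-approximation.
Aichholzer, Mulzer, and Pilz~\cite{AMP} established $\NP$-hardness for simple polygons, and Dorfer~\cite{Dorfer} recently did so for convex polygons.
On the algorithmic side, convex polygons admit a $2$-approximation~\cite{CSJ}, point sets without an empty convex pentagon admit an exact polynomial-time algorithm~\cite{Eppstein}, and the general problem is fixed-parameter tractable in the distance~\cite{KSX}.

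\subsubsection*{Double Chains.}
The quadratic lower bound of~\cite{HNU} comes from the \emph{double chain}, which consists of two flat convex arcs of $N$ points each that bulge towards one another.
Its two extreme triangulations are $\Theta(N^2)$ flips apart.
This drops to $O(N)$ if one can use a further point that sees the facing sides of both arcs.
The reductions in~\cite{AMP,LP,Pilz} all rest on this contrast, and Pilz showed that points lying well outside the corridor between the arcs do not help.
Bigdeli and Lubiw~\cite{BL} determined when forbidding a single edge disconnects the flip graph, in terms of the segments that cross this edge.
We use the double chain and its shortcut, and our lower bound follows the forbidden-edge viewpoint.

\subsubsection*{From the Viewpoint of Independent Sets.}
The triangulations of $P$ are the maximal independent sets of the graph whose vertices are the segments spanned by $P$ and whose edges join crossing segments.
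Cardinal, Mann, Suzuki, Suzuki, Tamura, and Zhou~\cite{CMSSTZ} studied shortest paths on independent set polytopes, where one step may exchange any connected symmetric difference.
A flip is the special case in which this difference has two vertices.

Our starting point is the idea behind their reduction for planar graphs.
There, the two given sets say nothing about a truth assignment, and the obvious route treats their many differences one at a time.
The fast route first builds a temporary backbone that encodes an assignment and reaches all clause gadgets at once, and it removes the backbone again at the end.
A related detour, along a Hamiltonian cycle, was used for perfect matching polytopes by Cardinal and Steiner~\cite{CS}.

\subsection{Our Contribution}

We prove that it is hard to tell a linear flip distance from an almost quadratic one.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ be fixed.
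Given two triangulations $T_s$ and $T_t$ of a set of $n$ points in general position, it is $\NP$-hard to distinguish $\dist(T_s,T_t)\le 80n$ from $\dist(T_s,T_t)\ge n^{2-\varepsilon}$.
\end{theorem}

In our instances, the essential difference between $T_s$ and $T_t$ lies in a single double chain.
The temporary backbone is a long thin triangle that joins this double chain to the only point offering a shortcut.
The triangle passes through many other double chains, and it can be built cheaply only if a given formula is satisfiable.

The main new ingredient is to use a double chain as one bit of memory that can be \emph{read}.
An edge passing between its two arcs forces one of two states, according to the sign of its slope.
Changing the state cheaply requires a long edge to a designated point, and this edge in turn reads every double chain on its way.
We obtain a reversible system of switches, in the spirit of the constraint logic of Hearn and Demaine~\cite{HD}.
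A legal switch costs $O(N)$ flips, and no sequence of fewer than $N^2$ flips can break the rules.

\subsubsection*{Consequences for Approximation Algorithms}

The algorithm behind Theorem~\ref{thm:HOS} has ratio $O(n)$ and uses at most $\dist(T_s,T_t)^2$ flips.
Neither exponent can be lowered.

\begin{corollary}\label{cor:ratio}
Let $\varepsilon>0$ be fixed.
Unless $\classP=\NP$, no polynomial-time algorithm approximates the flip distance on $n$ points within a factor of $n^{1-\varepsilon}$, and none always finds a flip sequence of length $O(\dist(T_s,T_t)^{2-\varepsilon})$.
\end{corollary}

Under the exponential time hypothesis (ETH), only a polylogarithmic gap remains.

\begin{corollary}\label{cor:eth}
Assuming ETH, no polynomial-time algorithm approximates the flip distance on $n$ points within a factor of $O(n/\log^5 n)$.
\end{corollary}

After the preliminaries, Section~\ref{sec:switch} encodes a formula as a system of switches.
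Section~\ref{sec:points} realizes this system by a point set and proves the three statements above.
Section~\ref{sec:holes} extends them to polygons with holes.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.
A point set is in \emph{general position} if no three of its points are collinear.
Two segments \emph{cross} if they meet in exactly one point and this point is interior to both.
A \emph{triangulation} of a set $P$ in general position is a maximal set of pairwise non-crossing segments with ends in $P$, called its \emph{edges}.
We use the following standard fact.
It is obtained by flipping both triangulations to a constrained Delaunay triangulation.

\begin{lemma}[see~\cite{BE,LL}]\label{lem:constrained}
Any two triangulations of a set of $k$ points in general position are joined by a sequence of $O(k^2)$ flips that never removes one of their common edges.
\end{lemma}

\subsubsection*{Problem.}
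An instance of \prb{Flip Distance} consists of a set $P$ of $n$ rational points in general position and two triangulations $T_s$ and $T_t$ of $P$.
The goal is to find a shortest sequence $\langle T_s=T_0,T_1,\dots,T_\ell=T_t\rangle$ in which consecutive triangulations differ by a flip.

Every edge of $T_s\setminus T_t$ must be flipped, and common edges take part in no crossing.
Theorem~\ref{thm:HOS} therefore gives the following bounds.

\begin{observation}\label{obs:trivial}
Let $k=|T_s\setminus T_t|$. Then $k\le\dist(T_s,T_t)\le k^2$, and $k<3n$.
\end{observation}

Our lower bound rests on a second observation.

\begin{observation}\label{obs:shared}
Let $T$ and $T'$ differ by a flip, and let $a,b\in P$ be distinct points with $ab\notin T\cup T'$.
Then some edge of $T\cap T'$ crosses $ab$.
\end{observation}
\begin{proof}
By maximality, some edge of $T$ crosses $ab$.
Suppose that the flipped edge is the only one.
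Then $ab$ passes through exactly the two triangles of $T$ at this edge, so their third vertices are $a$ and $b$.
Thus the flip creates $ab$, a contradiction.
\end{proof}

\section{Hardness for Switching Systems}\label{sec:switch}

A \emph{switching system} is a finite set of \emph{gates}, each of which has one or two \emph{keys}.
A key of a gate $g$ is a nonempty set of \emph{demands} $(h,s)$, where $h\ne g$ is a gate and $s\in\{+,-\}$.
We then say that this key, and also $g$, \emph{demands} $(h,s)$, or simply $h$.
A \emph{state} $\sigma$ assigns a sign to every gate, and the demand $(h,s)$ \emph{holds} if $\sigma(h)=s$.
A gate may be \emph{switched}, which reverses its sign, if all demands of one of its keys hold.
These demands still hold after the switch, so every switch can be undone.

Let $\phi$ be a CNF formula with $m$ clauses of exactly three literals each, and with at most $3m$ variables.
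Put $p=12m$.
We construct a system with $O(m^2)$ gates, one of which is the \emph{final gate} $f$.
Let $\sigma_s$ be the state in which every gate is $-$, and let $\sigma_t$ be the state in which only $f$ is $+$.
This section proves the following theorem.

\begin{theorem}\label{thm:switch}
If $\phi$ is satisfiable, then $\sigma_t$ can be reached from $\sigma_s$ by at most $26p^2$ switches.
Otherwise, $\sigma_t$ cannot be reached from $\sigma_s$.
\end{theorem}

\subsection{Construction}

Besides $f$, there are $2p$ \emph{locks} $o_1,\dots,o_p,o'_1,\dots,o'_p$ and $p^2$ \emph{drivers} $d_{ij}$ with $i,j\in[p]$.
Every lock $o$ has its own copy of $\phi$.
This copy has a \emph{variable gate} for each variable.
For each clause, it has three \emph{literal gates} $u_1,u_2,u_3$ and two further gates $y$ and $z$.
With each copy of a clause we associate six \emph{tests}, namely the demands
\[
(y,+),\quad (y,-),\quad (z,-),\quad (u_1,-),\quad (u_2,-),\quad (u_3,-).
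\]
There are $2p\cdot 6m=p^2$ tests in total, and we assign them bijectively to the drivers.
The keys are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\hline
gate & keys\\
\hline
$f$ & $\{(o,+)\mid o\text{ is a lock}\}$\\
$o_i$ & $\{(d_{ij},+)\mid j\in[p]\}$\\
$o'_j$ & $\{(d_{ij},-)\mid i\in[p]\}$\\
$d_{ij}$ & the set consisting of its test\\
$y$ & $\{(u_1,+)\}$ and $\{(z,+)\}$\\
$z$ & $\{(u_2,+)\}$ and $\{(u_3,+)\}$\\
$u_k$ & $\{(x,s)\}$\\
variable gate in the copy of $o$ & $\{(o,-)\}$\\
\hline
\end{tabular}
\end{center}

In the row for $u_k$, the gate $x$ is the variable gate of the $k$-th literal in the same copy, and $s=+$ exactly when this literal is positive.
Note that no two gates demand each other.

The system is designed so that it can be drawn with straight lines.
A \emph{layout} assigns to each gate $g$ a \emph{center} $c(g)\in\mathbb{R}^2$ and a basis $(e_g,e'_g)$ of $\mathbb{R}^2$.
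The \emph{axis} of $g$ is the line $\ell_g=c(g)+\mathbb{R}e_g$.
We require that the centers be distinct and that the following conditions hold.
\begin{itemize}
\item[(L1)] The centers on $\ell_g$ other than $c(g)$ are exactly those of the gates demanded by $g$.
The gates demanded by one key lie on one side of $c(g)$, and different keys use different sides.
\item[(L2)] If $g$ demands $(h,s)$, then $\ell_g$ is parallel to $e_h+\mu e'_h$ for some $\mu\ne0$ of sign $s$.
\end{itemize}
Since no two gates demand each other, (L1) implies that all axes are distinct.

\begin{lemma}\label{lem:layout}
A rational layout can be computed in polynomial time.
Moreover, it can be chosen so that $e_x=c(o)-c(x)$ for every variable gate $x$ in the copy of a lock $o$.
\end{lemma}
\begin{proof}
We start with the \emph{grid centers}
\[
c(f)=(p+1,-p-1),\qquad c(o_i)=(-i,i),\qquad c(o'_j)=(j,-j),\qquad c(d_{ij})=(j,i).
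\]
The other centers are placed one at a time, in the following order.
\begin{enumerate}
\item Place each variable gate $x$ in $(p,\infty)^2$. Define $e_x$ as in the statement, and let $e'_x=(1,0)$.
\item Place each literal gate demanding $(x,s)$ in the open quadrant $\{c(x)+\lambda e_x+s\lambda' e'_x\mid \lambda,\lambda'>0\}$.
\item Place each gate $z$ on the open segment between $c(u_2)$ and $c(u_3)$.
\item Place each gate $y$ on the open segment between $c(u_1)$ and $c(z)$.
\end{enumerate}
Each time, we avoid all lines through two earlier centers, except for the line prescribed in Step~3 or~4.
Only polynomially many lines must be avoided, so it suffices to try polynomially many evenly spaced candidates.
As there are only four rounds, the coordinates have polynomial bit length.
By induction, the only collinear triples that contain a non-grid center are those of the forms $u_2,z,u_3$ and $u_1,y,z$.
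Hence, if $\ell_g$ is the line through $c(g)$ and the centers demanded by $g$, then (L1) holds.

It remains to choose the bases.
For variable gates, (L2) holds by Step~2.
For $o_i$ take the basis $((1,0),(0,-1))$, and for $o'_j$ take $((0,-1),(1,0))$.
In both bases, $\ell_f$ has slope $1$ and the axes of the variable gates have negative slope, as required.
No gate demands $f$, so any basis with $e_f$ along $\ell_f$ will do.
Every other gate $h$ is demanded exactly twice, once with each sign.
The two demanding axes and $\ell_h$ are three distinct lines through $c(h)$.
Fix $e_h$ along $\ell_h$, and scale the directions $v_+$ and $v_-$ of the demanding axes so that $v_+-v_-=2e_h$.
With $e'_h=(v_++v_-)/2$ we have $v_\pm=e'_h\pm e_h$, so the two slopes are $+1$ and $-1$.
\end{proof}

\subsection{Correctness}

($\Rightarrow$)
Suppose that $\phi$ is satisfiable.
All locks are $-$ in $\sigma_s$.
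With at most $2p\cdot3m=p^2/2$ switches, we can therefore set the variable gates of every copy to a satisfying assignment, where $+$ means true.
Call a state \emph{calm} if the variable gates have these signs and all gates $u_k$ and $z$ are $-$.

From a calm state, we can reverse the sign of any gate $y$ and leave all other signs unchanged.
If the first literal of its clause is true, we switch $u_1,y,u_1$.
Otherwise the $k$-th literal is true for some $k\in\{2,3\}$, and we switch $u_k,z,y,z,u_k$.
Hence any test can be made to hold, and any driver can be reversed by at most $6$ switches.
In turn, any lock can be reversed by at most $6p+1$ switches, which end in a calm state and affect no other lock.

We set all locks to $+$ in this way and then switch $f$.
Since no gate demands $f$, we can now undo all earlier switches in reverse order.
This reaches $\sigma_t$ after at most $2\bigl(p^2/2+2p(6p+1)\bigr)+1\le26p^2$ switches.

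\medskip
($\Leftarrow$)
Suppose that $\sigma_t$ can be reached.
Then $f$ is switched at some time, so there is a sequence of states $\sigma_s=\sigma_0,\dots,\sigma_k$, each obtained from the previous one by a switch, such that all locks are $+$ in $\sigma_k$.
For each lock, consider the last step of this sequence that switches it.
Let $o$ be the lock for which this step comes first, and let $\sigma_j$ be the state that it produces.
We call $\sigma_j,\dots,\sigma_k$ the \emph{window}.

The lock $o$ is $+$ throughout the window.
Hence the variable gates of its copy are constant there, and they define a truth assignment.
The demands of every lock hold just after its last switch, and that state belongs to the window.
Consequently, every driver takes both signs in the window.
So every driver is switched there, and every test holds in some state of the window.

Assume that the assignment falsifies a clause, and consider this clause in the copy of $o$.
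Its literal gates cannot be switched within the window.
By their tests, they are $-$ throughout.
Then $z$ cannot be switched, and by its test it is $-$ throughout as well.
Therefore $y$ cannot be switched, although both $(y,+)$ and $(y,-)$ are tests.
This contradiction shows that $\phi$ is satisfiable, and Theorem~\ref{thm:switch} follows.

\section{Hardness for Point Sets}\label{sec:points}

We now replace every gate by a double chain.
Theorem~\ref{thm:main} and its corollaries will follow from the next statement by choosing $N$.

\begin{theorem}\label{thm:gap}
Given $\phi$ and an integer $N\ge1$, one can construct in time polynomial in $m$ and $N$ an instance $(P,T_s,T_t)$ of \prb{Flip Distance} with $n=\Theta(m^2N)$ points such that
\begin{enumerate}
\item if $\phi$ is satisfiable, then $\dist(T_s,T_t)\le78n+O(m^6)$, and
\item if $\phi$ is not satisfiable, then $\dist(T_s,T_t)\ge N^2$.
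\end{enumerate}
\end{theorem}

\subsection{Construction}

The set $P$ consists of a skeleton of $O(m^2)$ points and of two chains for each gate.
We describe these two parts first, and then the two triangulations.

\subsubsection*{The Skeleton.}
Fix the layout of Lemma~\ref{lem:layout}, and let $\delta>0$ be small.
In the description of the skeleton, asymptotic notation refers to $\delta\to0$ with the layout fixed.
Each gate $g$ receives a \emph{width} $w_g$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccc}
$g$ & variable & literal & $z$ & $y$ & driver & lock & $f$\\
\hline
$w_g$ & $\delta^2$ & $\delta^3$ & $\delta^4$ & $\delta^5$ & $\delta^6$ & $\delta^7$ & $\delta^8$
\end{tabular}
\end{center}

Thus $w_g\le\delta w_h$ whenever $g$ demands $h$, unless $g$ is a variable gate.
To deal with this exception, we let the variable gates taper.
Put $\tau_g=\delta^2/(1+2\delta^6)$ if $g$ is a variable gate, and $\tau_g=0$ otherwise.
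The \emph{coordinates of $g$} are given by
\[
(X,Y)_g=c(g)+w_g\,\frac{Xe_g+Ye'_g}{1+\tau_gX}\qquad\text{for }1+\tau_gX>0 .
\]
This map is affine or projective, and it preserves segments and convexity on its domain.
The line through $c(g)$ parallel to $e_g+\mu e'_g$ has the equation $Y=\mu X$.

The \emph{beam} $W_g$ is the closure of $\{(X,Y)_g\mid |Y|\le2\}$.
If $\tau_g=0$, it is a strip of width $\Theta(w_g)$ around $\ell_g$.
If $g$ is a variable gate in the copy of $o$, it is a wedge around $\ell_g$ with angle $\Theta(\delta^2)$ and tip $c(o)+2\delta^6e_g$.

In its own coordinates, each gate $g$ has four \emph{corners} and four \emph{guards}:
\begin{align*}
a_L&=(-\delta,1), & a_R&=(\delta,1), & b_L&=(-\delta,-1), & b_R&=(\delta,-1),\\
\gNW&=(-1/\delta,2), & \gNE&=(1/\delta,2), & \gSW&=(-1/\delta,-2), & \gSE&=(1/\delta,-2).
\end{align*}
For each key of $g$, let $h$ be the gate demanded by this key whose center is farthest from $c(g)$.
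We add the \emph{key point}
\begin{equation}\label{eq:key}
q=c(h)+\frac{w_h}{\delta}\bigl(c(h)-c(g)\bigr),
\end{equation}
and we identify the key with this point.
We have $q=(Q,0)_g$ with $|Q|=\Omega(\delta^{-2})$.
This is also true for a variable gate, since $q=c(o)+\delta^6e_g$ lies before the tip of the wedge.
The corners, guards, and key points of $g$ are the \emph{skeleton points of $g$}, and they all lie in $W_g$.
The \emph{skeleton} $S$ consists of the skeleton points of all gates.
For a key $q$ of $g$, let $R_q\subseteq W_g$ be the convex hull of $q$ and the corners and guards of $g$.

The segments $a_La_R$ and $b_Lb_R$ are the \emph{upper} and \emph{lower base} of $g$.
A \emph{position} of $g$ is a pair $(r,r')$ of its skeleton points, called the upper and the lower \emph{apex}.
It stands for the two triangles $a_La_Rr$ and $b_Lb_Rr'$.
The sign $+$ is represented by the position $(\gSW,\gNE)$, and the sign $-$ by $(\gSE,\gNW)$.
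The two triangles representing a sign $s$ are the \emph{$s$-shutters} of $g$; see Figure~\ref{fig:gate}.
Shutters of different gates are disjoint, because each lies within $O(\delta)$ of its center.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.78,every node/.style={font=\small}]
\begin{scope}
\draw[dotted] (-3.6,1)--(3.6,1) (-3.6,-1)--(3.6,-1);
\filldraw[fill=gray!30] (-0.35,1)--(0.35,1)--(-3.3,-2)--cycle;
\filldraw[fill=gray!30] (-0.35,-1)--(0.35,-1)--(3.3,2)--cycle;
\draw[very thick,red] (-2.2,-2.2)--(2.2,2.2);
\foreach \x/\y in {-0.35/1,0.35/1,-0.35/-1,0.35/-1,-3.3/2,3.3/2,-3.3/-2,3.3/-2}
  \fill (\x,\y) circle (2pt);
\node[above] at (-0.45,1) {$a_L$}; \node[above] at (0.45,1) {$a_R$};
\node[below] at (-0.45,-1) {$b_L$}; \node[below] at (0.45,-1) {$b_R$};
\node[above] at (-3.3,2) {$\gNW$}; \node[above] at (3.3,2) {$\gNE$};
\node[below] at (-3.3,-2) {$\gSW$}; \node[below] at (3.3,-2) {$\gSE$};
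\end{scope}
\begin{scope}[xshift=8.8cm]
\draw[dotted] (-3.6,1)--(5.2,1) (-3.6,-1)--(5.2,-1);
\filldraw[fill=gray!30] (-0.35,1)--(0.35,1)--(4.8,0)--cycle;
\filldraw[fill=gray!30] (-0.35,-1)--(0.35,-1)--(4.8,0)--cycle;
\foreach \x/\y in {-0.35/1,0.35/1,-0.35/-1,0.35/-1,-3.3/2,3.3/2,-3.3/-2,3.3/-2,4.8/0}
  \fill (\x,\y) circle (2pt);
\node[above] at (-0.45,1) {$a_L$}; \node[above] at (0.45,1) {$a_R$};
\node[below] at (-0.45,-1) {$b_L$}; \node[below] at (0.45,-1) {$b_R$};
\node[right] at (4.8,0) {$q$};
\end{scope}
\end{tikzpicture}
\caption{A gate in its own coordinates, not to scale.
Each gray triangle will contain a flat chain along its base.
(\emph{Left.}) The $+$-shutters let an edge of positive slope pass.
(\emph{Right.}) The position $(q,q)$, through which the gate is switched.}
\label{fig:gate}
\end{figure}

The next lemma says that gates interact only as their demands prescribe.

\begin{lemma}\label{lem:isolation}
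If $\delta$ is small enough, then the following hold for every gate $g$ and every key $q$ of $g$.
\begin{itemize}
\item[(i)] The beam $W_g$ contains no skeleton point of another gate and meets no base of another gate.
\item[(ii)] The set $R_q$ meets an $s$-shutter of a gate $h\ne g$ only if $q$ demands $(h,-s)$.
\item[(iii)] Let $q$ demand $(h,s)$, and consider a segment from $q$ to a point in the convex hull of the corners of $g$.
It contains a subsegment that, in the coordinates of $h$, joins the lines $Y=-2$ and $Y=2$, has slope of sign $s$, and meets both lines $X=\pm\delta$ at points with $|Y|<1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a skeleton point \emph{near $h$} if it is a corner or a guard of $h$, or a key point defined from $h$ by~\eqref{eq:key}.
Such a point lies within $O(w_h/\delta)=O(\delta)$ of $c(h)$.
In any fixed bounded region, $W_g$ stays within $O(\delta^2)$ of $\ell_g$.
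By (L1), we therefore only need to examine the points near $g$ and the points near the gates demanded by $g$.

A skeleton point near $g$ that does not belong to $g$ is a key point of a gate demanding $g$.
By (L2), it has $|Y|=\Theta(1/\delta)$ in the coordinates of $g$, so it lies outside $W_g$.

Now let $g$ demand $(h,s)$, and let $\mu$ be as in (L2).
Within distance $O(w_h/\delta)$ of $c(h)$, the beam $W_g$ has width $O(\delta w_h)$.
If $g$ is not a variable gate, this follows from $w_g\le\delta w_h$.
If $g$ is a variable gate, then $h$ is a lock and we are within $O(\delta^6)$ of the tip, so the width is $O(\delta^8)=O(\delta w_h)$.
Hence, in the coordinates of $h$, this part of $W_g$ satisfies
\begin{equation}\label{eq:thin}
Y-\mu X=O(\delta).
\end{equation}

The function $Y-\mu X$ equals $1+O(\delta)$ on the upper base of $h$ and $-1+O(\delta)$ on the lower base.
Its absolute value is $\Theta(1/\delta)$ at the guards of $h$.
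The same is true at the key points near $h$ that do not belong to $g$, since they lie on axes through $c(h)$ other than $\ell_g$.
This proves (i).

If $s=+$, then $\mu>0$, so the function is positive at $\gSW$ and negative at $\gNE$.
Thus its absolute value is at least $1-O(\delta)$ on both $+$-shutters of $h$, and these shutters miss $W_g$.
The case $s=-$ is symmetric.
Moreover, by (L1), every gate other than $g$ that is not demanded by $q$ has its center at distance $\Omega(1)$ from $R_q$.
This proves (ii).

The segment in (iii) lies in $W_g$, and by~\eqref{eq:key} it extends $\Omega(w_h/\delta)$ past $c(h)$ in both directions.
So (iii) follows from~\eqref{eq:thin}.
\end{proof}

Let $q$ be a key of $g$.
A \emph{move} changes one apex in a position of $g$, subject to the following conditions.
The corresponding base and its old and new apex span a convex quadrilateral that has the base as a side.
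This quadrilateral lies in $R_q$ and contains no point of $S$ besides its four vertices.
Its interior is disjoint from the triangle on the other base.
Note that the reverse of a move is a move.

\begin{lemma}\label{lem:moves}
For every key $q$ of $g$, six moves lead from the position representing $+$ to the position representing $-$.
Throughout, the upper apex has $Y<1$ and the lower apex has $Y>-1$.
\end{lemma}
\begin{proof}
The map $(X,Y)\mapsto(-X,-Y)$ preserves the pair of $s$-shutters for each $s$, so we may assume that $q=(Q,0)$ with $Q>0$.
Consider the positions
\[
(\gSW,\gNE),\qquad(\gSW,q),\qquad(b_L,q),\qquad(q,q).
\]
The three quadrilaterals are
\[
b_L\,b_R\,q\,\gNE,\qquad a_R\,a_L\,\gSW\,b_L,\qquad a_R\,a_L\,b_L\,q .
\]
Since $Q>1/\delta$ and $\delta$ is small, each of them turns strictly left at every vertex and is convex.
The line $b_La_R$ separates the first from the triangle $a_La_R\gSW$, and the second from the triangle $b_Lb_Rq$.
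The line $b_Lq$ separates the third from $b_Lb_Rq$.
In each case, the only vertices on the separating line are the two that span it.
In particular, no quadrilateral contains a corner other than its own vertices.

The three quadrilaterals lie in the regions
\[
\{X\ge-\delta,\ Y\ge-1\},\qquad\{-1/\delta\le X\le\delta,\ Y\le1\},\qquad\{X\ge-\delta,\ |Y|\le1\},
\]
respectively.
This excludes the remaining guards and key points of $g$.
Skeleton points of other gates are excluded by Lemma~\ref{lem:isolation}(i).
Hence these three steps are moves.
Their mirror images under $Y\mapsto-Y$, taken in reverse order, lead from $(q,q)$ to $(\gSE,\gNW)$.
\end{proof}

\subsubsection*{The Chains.}
Fix $\delta$, and let $\eta>0$ be small.
For $0\le i\le N+1$, put $X_i=\delta\bigl(\frac{2i}{N+1}-1\bigr)$.
The \emph{upper} and \emph{lower chain} of a gate $g$ consist of the points
\[
a_i=\bigl(X_i,\ 1-\eta(\delta^2-X_i^2)\bigr)_g\qquad\text{and}\qquad b_i=\bigl(X_i,\ -1+\eta(\delta^2-X_i^2)\bigr)_g .
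\]
Each chain lies on a strictly convex arc that joins two corners and bulges towards the center.
Let $P$ be the union of $S$ and all chains.
There are $\Theta(m^2)$ gates, including $p^2$ drivers, so $n=|P|$ satisfies $n=\Theta(m^2N)$ and $n\ge2p^2N$.

A point $r$ \emph{faces} a chain if the line through any two consecutive points of the chain strictly separates $r$ from the other points of the chain.
In this case the chain lies in the triangle spanned by its base and $r$.

For $i,j\in[N]$, we call the segment $a_ib_j$ a \emph{rung} of $g$.
Thus $g$ has $N^2$ rungs, and they lie in the interior of the convex hull of its corners.
Let $\alpha_i$ and $\beta_j$ be the tangents to the two arcs at $a_i$ and $b_j$.
A point is \emph{beyond} such a tangent if the tangent strictly separates it from $c(g)$.
A segment is \emph{signed} for the rung $a_ib_j$ if it crosses this rung, has one end beyond $\alpha_i$, and has its other end beyond $\beta_j$.
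Its \emph{sign} is $+$ if the end beyond $\alpha_i$ lies on the same side of the line $a_ib_j$ as $\gNE$, and $-$ otherwise.

\begin{lemma}\label{lem:chains}
If $\eta$ is small enough, then the following hold for every gate $g$ and every rung $a_ib_j$ of $g$.
\begin{itemize}
\item[(i)] Every apex in Lemma~\ref{lem:moves} faces the chain on its base.
\item[(ii)] The point $a_i$ lies strictly on the same side of $\beta_j$ as $c(g)$, and likewise for $b_j$ and $\alpha_i$.
Every point of $P$ other than $a_i$, $b_j$, and the key points of $g$ is beyond $\alpha_i$ or beyond $\beta_j$.
\item[(iii)] The segment $a_R\gSW$ has sign $+$, and the segment $a_L\gSE$ has sign $-$.
\item[(iv)] Let a key $q$ of a gate $g'$ demand $(g,s)$.
Then every segment that starts at $q$ and meets a rung of $g'$ has sign $s$ for the rung $a_ib_j$.
\end{itemize}
\end{lemma}
\begin{proof}
As $\eta\to0$, the chains converge to their bases.
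The tangents and the lines through consecutive chain points converge to the lines $Y=\pm1$, uniformly in $i$, $j$, and $N$.
This gives (i) and the first sentence of (ii).
The second sentence of (ii) holds for the chains of $g$ by strict convexity, and for the guards of $g$ because they have $|Y|=2$.
For the points of other gates, it follows from Lemma~\ref{lem:isolation}(i).

The line $a_R\gSW$ has the equation $Y=1-3(\delta-X)/(\delta+1/\delta)$.
The point $a_i$ lies above it, since $\eta(\delta+X_i)<3/(\delta+1/\delta)$, and $b_j$ lies below it.
As the rung lies in the strip $|X|<\delta$, it is crossed by the segment $a_R\gSW$.
The end $a_R$ is beyond $\alpha_i$.
The end $\gSW$ is beyond $\beta_j$, and the line $a_ib_j$ separates it from $\gNE$.
So the sign is $+$.
The other half of (iii) is symmetric.

For (iv), take the subsegment given by Lemma~\ref{lem:isolation}(iii).
It traverses the strip $|X|\le\delta$ between $a_i$ and $b_j$, so it crosses the rung.
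Its ends have $Y=\pm2$ and bounded $X$, so they are beyond the two tangents.
Its sign is the sign $s$ of its slope.
The crossing point is beyond neither tangent, so prolonging the subsegment keeps it signed with the same sign.
\end{proof}

Finally, we move every point by at most a small distance $\rho$ to obtain general position, and we translate each tangent together with its point.
From now on we use only the following facts: the convexity of the chains, the disjointness of the shutters of different gates, Lemma~\ref{lem:isolation}(ii), the moves of Lemma~\ref{lem:moves}, and Lemma~\ref{lem:chains}.
All of them were verified by strict inequalities, so they persist if $\rho$ is small enough.

The parameters can be chosen in polynomial time.
There are polynomially many requirements, and each is a semialgebraic condition of bounded complexity on a bounded number of points and lines.
As a condition on the parameter being chosen, it is therefore decided by the signs of polynomials of bounded degree whose coefficients have polynomial bit length.
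By Cauchy's root bound, we can take first $\delta$, then $\eta$, and then $\rho$ to be powers of $1/2$ of polynomial bit length.
We then move the points one at a time to a fine grid, avoiding the lines spanned by the points already moved.

\subsubsection*{The Triangulations.}
A \emph{frame} is a triangulation of $S$ that has, for every chain, a face spanned by the base of the chain and a point facing the chain.
We call this face the \emph{cover} of the chain.
Different chains have different covers, since their bases are disjoint.
Fix a triangulation of the convex hull of each chain.
The \emph{lift} of a frame is the triangulation of $P$ obtained by adding these fixed triangulations and joining the apex of each cover to all points of its chain.

For a state $\sigma$, consider the $\sigma(g)$-shutters of all gates $g$.
They have disjoint interiors and contain no point of $S$ besides their vertices.
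Hence some frame has them as its covers, and we call it a \emph{$\sigma$-frame}.
Let $T_s$ be the lift of a $\sigma_s$-frame, and let $T_t$ be the lift of a $\sigma_t$-frame.
This completes the construction.

\subsection{Correctness}

($\Rightarrow$)
We first show that a switch can be simulated by few flips.

\begin{proposition}\label{prop:cheap}
Let $\sigma'$ arise from $\sigma$ by a switch.
Then the lifts of any $\sigma$-frame and any $\sigma'$-frame are at flip distance at most $6N+O(m^4)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:constrained}, two frames with the same covers are joined by $O(|S|^2)=O(m^4)$ flips that remove no edge of a cover.
None of these flips involves a cover, so each is also a flip of the lift.

Let $g$ be the switched gate, and let $q$ be a key of $g$ whose demands hold in $\sigma$.
By Lemma~\ref{lem:isolation}(ii), the set $R_q$ misses the covers of all other gates.
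We carry out the six moves of Lemma~\ref{lem:moves}, in the appropriate direction.

Consider a move that changes the apex of a chain from $r$ to $r'$.
Number the chain $v_0,\dots,v_{N+1}$ so that the quadrilateral of the move is $v_0\,v_{N+1}\,r'\,r$, in cyclic order.
The triangle $v_{N+1}r'r$ contains no further point of $S$, and its interior is disjoint from all covers.
So $O(m^4)$ flips lead to the lift of a frame that has the same covers and has this triangle as a face.

Both $r$ and $r'$ face the chain, and the chain lies in the quadrilateral of the move.
Hence $v_i\,v_{i+1}\,r'\,r$ turns in the same direction at all four vertices, and it is convex for every $i$.
For $i=N,N-1,\dots,0$, we can therefore flip $rv_{i+1}$ to $r'v_i$.
After these $N+1$ flips, we have the lift of a frame in which the apex of the chain is $r'$.

The six moves end in the lift of a $\sigma'$-frame.
Another $O(m^4)$ flips reach the lift of the prescribed one.
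\end{proof}

If $\phi$ is satisfiable, then Theorem~\ref{thm:switch} and Proposition~\ref{prop:cheap} give
\[
\dist(T_s,T_t)\le26p^2\bigl(6N+O(m^4)\bigr)\le78n+O(m^6).
\]

\medskip
($\Leftarrow$)
Let $\langle T_s=T_0,\dots,T_\ell=T_t\rangle$ be an arbitrary flip sequence with $\ell<N^2$.
No rung is an edge of $T_s$, and each flip creates only one edge.
Hence every gate has a rung that is an edge of none of $T_0,\dots,T_\ell$.
Fix one such rung for each gate, and call it the \emph{missing rung}.
From now on, the sign of an edge \emph{at $g$} is its sign for the missing rung of $g$.

\begin{lemma}\label{lem:signs}
Let $g$ be a gate.
\begin{itemize}
\item[(i)] An edge that crosses the missing rung of $g$ is signed at $g$ or is incident to a key point of $g$.
\item[(ii)] Two edges with opposite signs at $g$ cross each other.
\end{itemize}
\end{lemma}
\begin{proof}
Let $ab$ be the missing rung, and let $\alpha$ and $\beta$ be the tangents at $a$ and $b$.
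By Lemma~\ref{lem:chains}(ii), every interior point of $ab$ lies strictly on the \emph{inner} side of both tangents, that is, on the side of $c(g)$.

Consider an edge that crosses $ab$ and is not incident to a key point of $g$.
Its ends differ from $a$ and $b$, so each of them is beyond $\alpha$ or beyond $\beta$.
They are not beyond the same tangent, because the edge contains an interior point of $ab$.
This proves (i).

A signed edge meets $\alpha$, $ab$, and $\beta$ in this order.
So it meets $\alpha$ strictly on the inner side of $\beta$, and it meets $\beta$ strictly on the inner side of $\alpha$.
Let an edge of sign $+$ meet the two tangents in $A_+$ and $B_+$, and let an edge of sign $-$ meet them in $A_-$ and $B_-$.
The line $ab$ strictly separates $\{A_+,B_-\}$ from $\{A_-,B_+\}$.
Therefore the four points form a convex quadrilateral in the cyclic order $A_-,A_+,B_-,B_+$.
Its diagonals $A_+B_+$ and $A_-B_-$ cross, which proves (ii).
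\end{proof}

Say that $g$ \emph{shows} the sign $s$ at time $k$ if $T_k$ has an edge of sign $s$ at $g$.
By Lemma~\ref{lem:signs}(ii), a gate shows at most one sign at a time.
By Lemma~\ref{lem:chains}(iii), it shows $\sigma_s(g)$ at time $0$ and $\sigma_t(g)$ at time $\ell$.
Let $\sigma_k(g)$ be the sign that $g$ has shown most recently, up to and including time $k$.
This defines states $\sigma_s=\sigma_0,\sigma_1,\dots,\sigma_\ell=\sigma_t$.

\begin{lemma}\label{lem:legal}
For every $k\in[\ell]$, the state $\sigma_k$ can be reached from $\sigma_{k-1}$ by switches.
\end{lemma}
\begin{proof}
Let $g$ be a gate with $\sigma_k(g)\ne\sigma_{k-1}(g)$.
By Observation~\ref{obs:shared}, some edge $e\in T_{k-1}\cap T_k$ crosses the missing rung of $g$.
If $e$ were signed at $g$, then $g$ would show the same sign at times $k-1$ and $k$.
So, by Lemma~\ref{lem:signs}(i), the edge $e$ is incident to a key point $q$ of $g$.

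Let $(h,s)$ be a demand of $q$.
By Lemma~\ref{lem:chains}(iv), the edge $e$ has sign $s$ at $h$, and hence $\sigma_{k-1}(h)=\sigma_k(h)=s$.
Thus every gate that changes its sign has a key whose demands hold in $\sigma_{k-1}$ and concern only gates that keep their signs.
The changing gates can therefore be switched one after another.
\end{proof}

By Lemma~\ref{lem:legal}, the state $\sigma_t$ can be reached from $\sigma_s$, so $\phi$ is satisfiable by Theorem~\ref{thm:switch}.
This proves Theorem~\ref{thm:gap}.

It remains to choose $N$.
By repeating clauses, we may assume that $m$ is larger than any given constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce from \prb{3-SAT}.
Apply Theorem~\ref{thm:gap} with $N=m^K$, where $K=5+\lceil5/\varepsilon\rceil$.
This takes polynomial time, and $n=\Theta(m^{K+2})$.
For large $m$ we have $78n+O(m^6)\le80n$.
Moreover, $n^{2-\varepsilon}=O(m^{2K+4-\varepsilon K})=O(N^2/m)$, so $N^2\ge n^{2-\varepsilon}$ for large $m$.
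\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
We may assume that $\varepsilon<1$.
If $\dist(T_s,T_t)\le80n$, then either algorithm certifies that the distance is $O(n^{2-\varepsilon})$.
For large $n$ this is less than $n^{2-\varepsilon/2}$, so the claim follows from Theorem~\ref{thm:main} applied with $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
Under ETH, \prb{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}.
Apply Theorem~\ref{thm:gap} with $N=2^{\lceil m^{9/10}\rceil}$.
Then $n=2^{o(m)}$ and $m^4\le(\log_2n)^{40/9}$.
For large $m$, the two cases differ by a factor of at least $N^2/(80n)=\Omega(n/m^4)=\omega(n/\log^5n)$.
An algorithm as in the statement would thus decide $\phi$ in time $2^{o(m)}$.
\end{proof}

\section{Hardness for Polygons with Holes}\label{sec:holes}

A triangulation of a polygon with holes uses only the vertices of the polygon, and its boundary edges cannot be flipped.
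Our construction adapts to this setting.

\begin{theorem}\label{thm:holes}
Theorem~\ref{thm:main} and Corollaries~\ref{cor:ratio} and~\ref{cor:eth} also hold for triangulations of a polygon with holes that has $n$ vertices in total.
\end{theorem}
\begin{proof}
We modify the construction in two places.First, before fixing $\delta$, we choose a triangle $\Delta$ that contains all centers in its interior and has no vertex on an axis.
For small $\delta$, it contains $P$ in its interior, and its vertices lie in no beam.

Second, after fixing $\eta$, we attach to every guard and every key point $v$ a tiny triangle with a vertex at $v$.
In the coordinates of the gate of $v$, the other two vertices have larger $|Y|$ than $v$ if $v$ is a guard, and larger $|X|$ than $v$ if $v$ is a key point.
The $O(m^2)$ new points are added to $S$ and are perturbed together with the others.
The polygon is $\Delta$, and its holes are the tiny triangles and the convex hulls of the chains.

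A quadrilateral of Lemma~\ref{lem:moves} either misses $v$ or has $v$ as its unique extreme point in the coordinate direction just used.
So it meets the tiny triangle at most in $v$.
Hence all frames in the construction and in Proposition~\ref{prop:cheap} can be chosen to have the tiny triangles as faces.
The resulting flips remove no edge that bounds a hole or lies inside one.
They are therefore flips of the polygon, and the upper bound in Theorem~\ref{thm:gap} is unchanged.

Conversely, once the holes are triangulated, a flip sequence of the polygon becomes a flip sequence of its vertex set.
Lemma~\ref{lem:chains} remains true if we regard the two new points next to a key point as further copies of that key point.
So the lower bound in Theorem~\ref{thm:gap} is unchanged as well.
\end{proof}

\section{Conclusion and Future Work}

We have determined the approximability of the flip distance for planar point sets and for polygons with holes, up to a factor of $n^{\varepsilon}$ if $\classP\ne\NP$, and up to a polylogarithmic factor under ETH.
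Even when linearly many flips suffice, an efficient algorithm cannot in general avoid using almost quadratically many.

Our method leaves three questions open.
First, it does not cover simple polygons: the beams form cycles around chains, so these chains cannot be attached to the outer boundary.
Does a constant-factor approximation exist in that case?
Second, convex polygons contain no double chains, and our gadgets say nothing about the best constant ratio for them.
Third, it remains to decide whether the ratio $O(n)$ for general point sets can be improved by a logarithmic factor.

\begin{thebibliography}{99}

\bibitem{AMP}
O.~Aichholzer, W.~Mulzer, and A.~Pilz.
Flip distance between triangulations of a simple polygon is NP-complete.
\emph{Discrete Comput. Geom.}, 54(2):368--389, 2015.

\bibitem{BE}
M.~Bern and D.~Eppstein.
Mesh generation and optimal triangulation.
In \emph{Computing in Euclidean Geometry}, pages 23--90. World Scientific, 1992.

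\bibitem{BL}
R.~Bigdeli and A.~Lubiw.
Forbidding edges between points in the plane to disconnect the triangulation flip graph.
Preprint, 2022.

\bibitem{BH}
P.~Bose and F.~Hurtado.
Flips in planar graphs.
\emph{Comput. Geom.}, 42(1):60--80, 2009.

\bibitem{CMSSTZ}
J.~Cardinal, K.~Mann, A.~Suzuki, T.~Suzuki, Y.~Tamura, and X.~Zhou.
Finding shortest reconfiguration sequences on independent set polytopes.
In \emph{MFCS 2026}, volume 386 of LIPIcs, article 32, 2026. arXiv:2604.24132.

\bibitem{CS}
J.~Cardinal and R.~Steiner.
Inapproximability of shortest paths on perfect matching polytopes.
\emph{Math. Program.}, 210(1):147--163, 2025.

\bibitem{CSJ}
S.~Cleary and K.~St.~John.
A linear-time approximation algorithm for rotation distance.
\emph{J. Graph Algorithms Appl.}, 14(2):385--390, 2010.

\bibitem{Dorfer}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
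arXiv:2602.22874, 2026.

\bibitem{Eppstein}
D.~Eppstein.
Happy endings for flip graphs.
\emph{J. Comput. Geom.}, 1(1):3--28, 2010.

\bibitem{HOS}
S.~Hanke, T.~Ottmann, and S.~Schuierer.
The edge-flipping distance of triangulations.
\emph{J. Universal Comput. Sci.}, 2(8):570--579, 1996.

\bibitem{HD}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theor. Comput. Sci.}, 343(1--2):72--96, 2005.

\bibitem{HNU}
F.~Hurtado, M.~Noy, and J.~Urrutia.
Flipping edges in triangulations.
\emph{Discrete Comput. Geom.}, 22(3):333--346, 1999.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
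On the complexity of reconfiguration problems.
\emph{Theor. Comput. Sci.}, 412(12--14):1054--1065, 2011.

\bibitem{KSX}
I.~Kanj, E.~Sedgwick, and G.~Xia.
Computing the flip distance between triangulations.
\emph{Discrete Comput. Geom.}, 58(2):313--344, 2017.

\bibitem{Lawson}
C.~L. Lawson.
Transforming triangulations.
\emph{Discrete Math.}, 3(4):365--372, 1972.

\bibitem{LL}
D.~T. Lee and A.~K. Lin.
Generalized Delaunay triangulation for planar graphs.
\emph{Discrete Comput. Geom.}, 1:201--217, 1986.

\bibitem{LP}
A.~Lubiw and V.~Pathak.
Flip distance between two triangulations of a point set is NP-complete.
\emph{Comput. Geom.}, 49:17--23, 2015.

\bibitem{Pilz}
A.~Pilz.
Flip distance between triangulations of a planar point set is APX-hard.
\emph{Comput. Geom.}, 47(5):589--604, 2014.

\end{thebibliography}

\end{document}
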